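\documentclass[11pt, reqno]{amsart}

\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dvol}{\,d\mathrm{vol}_g}

\begin{document}

\title[A short proof of Kwong's volume bound]{A short proof of Kwong's volume bound under Ricci and scalar curvature lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20; Secondary 53C21, 53C24.}
\keywords{volume comparison, Ricci curvature, scalar curvature, geodesic flow, Picard series}

\begin{abstract}
We give a short proof of Kwong's theorem that a closed Riemannian manifold $(N^n,g)$ of positive Ricci curvature satisfies
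$$
|N|_g^2\le |\mathbb S^n|\int_N\det\nolimits_g\left(\frac{\Ric_g}{n-1}\right)^{-\frac12}\dvol,
$$
with equality exactly for round spheres. In particular, $|N|_g\le(1+n\varepsilon)^{-1/2}|\mathbb S^n|$ when $\Ric_g\ge(n-1)g$ and $R_g\ge n(n-1)(1+\varepsilon)$ with $\varepsilon\ge0$.

We bound the Jacobian of the exponential map by a Picard series with nonnegative terms and apply the arithmetic--geometric mean inequality to each term. This replaces both the shuffling lemma of Brown and Freedman and the approximation argument that extends it to the geodesic flow.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(N^n,g)$ is a closed connected Riemannian manifold of dimension $n\ge2$, with volume $|N|_g$ and scalar curvature $R_g$, and $\mathbb S^n$ is the unit sphere. By Bishop's theorem, $\Ric_g\ge(n-1)g$ implies $|N|_g\le|\mathbb S^n|$. One expects a smaller volume if the scalar curvature exceeds the value forced by the Ricci bound, that is, if
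\begin{equation}\label{eq:hyp}
\Ric_g\ge(n-1)g,\qquad R_g\ge n(n-1)(1+\varepsilon)
\end{equation}
with $\varepsilon>0$.

Bray \cite{Bray} conjectured that \eqref{eq:hyp} implies $|N|_g\le(1+\varepsilon)^{-n/2}|\mathbb S^n|$ when $\varepsilon$ is small in terms of $n$, and proved this for $n=3$. In higher dimensions, Yuan \cite{Yuan} treated metrics near the round one, and Zhang \cite{Zhang} treated metrics with axial symmetry or an upper Ricci bound. Jiang, Li, and Wang \cite{JLW} settled the conjecture by means of Perelman's entropy and the Ricci flow; for the equality case see \cite{JLW, FanYu}.

Independently, Kwong \cite[Theorems 2--4]{Kwong} obtained the following estimates, which need no smallness assumption. The first takes every eigenvalue of the Ricci tensor into account, and the second is its scalar curvature consequence.

\begin{theorem}[Kwong]\label{thm:det}
If $\Ric_g>0$, then
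\begin{equation}\label{eq:det}
\frac{|N|_g}{|\mathbb S^n|}\le\frac1{|N|_g}\int_N\det\nolimits_g\left(\frac{\Ric_g}{n-1}\right)^{-\frac12}\dvol,
\end{equation}
with equality exactly when $(N,g)$ is a round sphere of some radius.
\end{theorem}

\begin{theorem}[Kwong]\label{thm:scalar}
If $\Ric_g\ge(n-1)g$, then
\begin{equation}\label{eq:scalar}
\frac{|N|_g}{|\mathbb S^n|}\le\frac1{|N|_g}\int_N\left(\frac{R_g}{n-1}-(n-1)\right)^{-\frac12}\dvol,
\end{equation}
with equality exactly when $(N,g)$ is the unit sphere.
\end{theorem}

\begin{corollary}[Kwong]\label{cor:eps}
If \eqref{eq:hyp} holds with $\varepsilon\ge0$, then $|N|_g\le(1+n\varepsilon)^{-1/2}|\mathbb S^n|$, with equality exactly when $\varepsilon=0$ and $(N,g)$ is the unit sphere.
\end{corollary}

The difficulty is that the Ricci curvature varies along a geodesic. One must show that freezing it at its initial value can only increase the Jacobian bound, once all geodesics are averaged. Kwong derives this from the shuffling lemma of Brown and Freedman \cite[Section 2]{BF}, who introduced that lemma to refine the Bishop--Gromov inequality. It compares finite families of Jacobi equations, and its proof distinguishes cases according to which solutions have already vanished. To pass to the geodesic flow, Kwong discretizes time and curvature, approximates the resulting weights by rational numbers, and proves that a solution stopped at its first zero depends continuously on the coefficient.

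Our purpose is to prove the three statements without any of these steps. We parametrize all geodesics on $[0,1]$ and write the Jacobi inequality $f''+\kappa f\le0$, for $f\ge0$, in the weaker form
$$
f''+\pi^2f\le(\pi^2-\kappa)_+f,\qquad x_+=\max\{x,0\}.
$$
The fundamental solution $\sin(\pi t)/\pi$ of the operator on the left is nonnegative on $[0,1]$. Iteration therefore bounds $f(1)$ by a positive combination of products of values of $(\pi^2-\kappa)_+$ at different times. Since the fundamental solution vanishes at $t=1$, this bound is zero for constant $\kappa\ge\pi^2$, so no stopping rule is needed. By Liouville's theorem, the factors in each product have the same distribution. By the arithmetic--geometric mean inequality, the integral of the product is then largest when the factors coincide, which is the case of frozen curvature. Finally, because we integrate over the whole tangent bundle, the determinant in \eqref{eq:det} is just the Jacobian of a linear substitution.

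The plan of combining a scalar Jacobi inequality with Liouville's theorem is taken from \cite{BF, Kwong}; see also \cite{KwongAverage}. The Picard series is classical. With the kernel $t$ in place of $\sin(\pi t)/\pi$, it is used to bound terminal values in \cite{ACF}, and the positivity of a mixed term is what motivates shuffling in the two-impulse example of \cite[Section 2.1]{BF}. Combining convexity with stationarity is also a familiar way to bound moments for equations with a random potential (cf.\ \cite{GM}). What we add is the observation that expanding about $\pi^2$ makes the whole comparison hold term by term.

Section~\ref{sec:riccati} recalls the Jacobi inequality, Section~\ref{sec:integral} contains the series argument, and Section~\ref{sec:applications} deduces the volume bounds and their equality cases.

\section{A scalar inequality from the Riccati equation}\label{sec:riccati}

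For $w\in T_pN$, of any length, put $\gamma_w(t)=\exp_p(tw)$ and
$$
G_tw=\gamma_w'(t),\qquad K(w)=\frac{\Ric_p(w,w)}{n-1},\qquad J(w)=\left|\det d(\exp_p)_w\right|.
$$
We give $TN$ the measure $dm=dw\dvol(p)$, where $dw$ is Lebesgue measure on $(T_pN,g_p)$. Let
$$
\Omega=\{tv: v\in TN,\ |v|=1,\ 0\le t<c(v)\},
$$
where $c(v)$ is the cut time of $\gamma_v$. We use two textbook facts.
\begin{enumerate}
\item[(a)] The set $\Omega$ is open, and $J$ is smooth and positive on it. The map $\exp_p$ is a diffeomorphism from $\Omega\cap T_pN$ onto a subset of full measure in $N$, and $d(p,\exp_pw)=|w|$ there \cite[Chapter III]{Chavel}.
\item[(b)] (Liouville's theorem) The geodesic flow $G_t$ preserves $m$ \cite[Chapter 1]{Paternain}.
\end{enumerate}
The next lemma is the usual first step in the proof of Bishop's theorem.

\begin{lemma}\label{lem:riccati}
For $0\ne w\in\Omega$, the smooth function $f_w(t)=tJ(tw)^{\frac1{n-1}}\ge0$ on $[0,1]$ satisfies
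\begin{equation}\label{eq:jacobi}
f_w''(t)+K(G_tw)f_w(t)\le0,\qquad f_w(0)=0,\qquad f_w'(0)=1.
\end{equation}
If equality holds for all $t$, then every plane containing $w$ has sectional curvature $K(w)/|w|^2$.
\end{lemma}

\begin{proof}
The initial conditions follow from $J(0)=1$. In a parallel orthonormal frame of $(\gamma_w')^\perp$, let $\mathcal R(t)=R(\cdot,\gamma_w')\gamma_w'$, and let $Y$ solve $Y''+\mathcal RY=0$, $Y(0)=0$, $Y'(0)=I$. Then $\det Y=f_w^{n-1}$. On $(0,1]$ the matrix $A=Y'Y^{-1}$ is symmetric, and
$$
A'+A^2+\mathcal R=0,\qquad \tr A=(n-1)\frac{f_w'}{f_w}.
$$
Taking the trace of the first equation gives
$$
\frac{f_w''}{f_w}+K(G_tw)=-\frac1{n-1}\left|A-\frac{\tr A}{n-1}I\right|^2\le0.
$$
If equality holds throughout, then $A$ is a multiple of $I$ on $(0,1]$, and hence so is $\mathcal R=-A'-A^2$. Letting $t\to0$ and using $\tr\mathcal R(0)=(n-1)K(w)$, we get $\mathcal R(0)=K(w)I$.
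\end{proof}

\section{Integral comparison by a positive series}\label{sec:integral}

For $a\in\mathbb R$, let $s_a$ solve $s_a''+as_a=0$, $s_a(0)=0$, $s_a'(0)=1$. Put
$$
\sigma(t)=s_{\pi^2}(t)=\frac{\sin\pi t}{\pi},\qquad \Psi(a)=s_{\min\{a,\pi^2\}}(1).
$$
Thus $\Psi(a)=(\sin\sqrt a)/\sqrt a$ for $0<a\le\pi^2$, and $\Psi(a)=0$ for $a\ge\pi^2$. For a continuous function $q\ge0$ on $[0,1]$, define
\begin{equation}\label{eq:series}
P[q]=\sum_{k=1}^\infty\int_{\Delta_k}\sigma(t_1)\sigma(t_2-t_1)\cdots\sigma(1-t_k)\,q(t_1)\cdots q(t_k)\,dt_1\cdots dt_k,
\end{equation}
where $\Delta_k=\{0<t_1<\dots<t_k<1\}$. The $k$-th term lies between $0$ and $\|q\|_\infty^k/k!$, so the series converges. A number inside the brackets will stand for the corresponding constant function.

\begin{lemma}\label{lem:series}
Let $\kappa\in C[0,1]$, and let $f\in C^2[0,1]$ be nonnegative with $f''+\kappa f\le0$, $f(0)=0$, and $f'(0)=1$. Then
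\begin{equation}\label{eq:majorant}
f(1)\le P[(\pi^2-\kappa)_+].
\end{equation}
Moreover, for every constant $a\in\mathbb R$,
\begin{equation}\label{eq:constant}
\Psi(a)=P[(\pi^2-a)_+].
\end{equation}
\end{lemma}

\begin{proof}
Let $q=(\pi^2-\kappa)_+$, and define $(Th)(t)=\int_0^t\sigma(t-u)q(u)h(u)\,du$ for $h\in C[0,1]$. Since $0\le\sigma\le1$ on $[0,1]$, the operator $T$ preserves inequalities and $\|T^\ell\|\le\|q\|_\infty^\ell/\ell!$. As $f\ge0$, we have $f''+\pi^2f\le qf$, and variation of constants gives
$$
f(t)=\sigma(t)+\int_0^t\sigma(t-u)\left(f''(u)+\pi^2f(u)\right)du\le\sigma(t)+(Tf)(t).
$$
By iteration, $f\le\sum_{k=0}^{\ell-1}T^k\sigma+T^\ell f$. Evaluate at $t=1$ and let $\ell\to\infty$. Since $\sigma(1)=0$ and $(T^k\sigma)(1)$ is the $k$-th term of \eqref{eq:series}, this proves \eqref{eq:majorant}.

For $q=(\pi^2-a)_+$, the function $f=s_{\min\{a,\pi^2\}}$ satisfies $f''+\pi^2f=qf$. The same computation, now with equality at each step, gives \eqref{eq:constant}.
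\end{proof}

\begin{proposition}\label{prop:average}
Let $\Phi_t$ be a measurable, measure-preserving flow on a $\sigma$-finite measure space $(X,m)$. Let $V\colon X\to[0,\infty)$ be measurable, and suppose that $V_z(t)=V(\Phi_tz)$ is continuous on $[0,1]$ for each $z$. Then, for every positive integer $\mu$,
\begin{equation}\label{eq:average}
\int_XP[V_z]^\mu\,dm(z)\le\int_XP[V(z)]^\mu\,dm(z).
\end{equation}
If the two sides are finite and equal, then $V_z$ is constant for almost every $z$.
\end{proposition}

\begin{proof}
Multiply $\mu$ copies of \eqref{eq:series}, number the integration variables consecutively, and collect the terms with $k$ factors of $q$. This gives
\begin{equation}\label{eq:power}
P[q]^\mu=\sum_{k=\mu}^\infty\int_{[0,1]^k}\rho_k(t_1,\dots,t_k)\,q(t_1)\cdots q(t_k)\,dt_1\cdots dt_k,
\end{equation}
where $\rho_k$ is independent of $q$, nonnegative, and positive on $\Delta_k$. For fixed $t_1,\dots,t_k$, the arithmetic--geometric mean inequality and the invariance of $m$ yield
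\begin{equation}\label{eq:amgm}
\int_X\prod_{i=1}^kV(\Phi_{t_i}z)\,dm(z)\le\frac1k\sum_{i=1}^k\int_XV(\Phi_{t_i}z)^k\,dm(z)=\int_XV(z)^k\,dm(z).
\end{equation}
Multiply by $\rho_k$, integrate over $[0,1]^k$, and sum over $k$. By \eqref{eq:power} and Tonelli's theorem, the result is \eqref{eq:average}.

If both sides of \eqref{eq:average} are finite and equal, then so are the terms with $k=\mu+1\ge2$. The equality case of the arithmetic--geometric mean inequality shows that, for almost every $z$, we have $V_z(t_1)=V_z(t_2)$ almost everywhere on $\Delta_k$. Being continuous, such a $V_z$ is constant.
\end{proof}

\begin{remark}
Lemma~\ref{lem:series} and Proposition~\ref{prop:average} also give the integral shuffling comparison \cite[Theorem 6]{Kwong}. Indeed, rescale its terminal time to $1$. A solution stopped at its first zero then either vanishes at time $1$ or satisfies the hypotheses of Lemma~\ref{lem:series}, so it obeys \eqref{eq:majorant} in both cases. For a constant coefficient $a$, its value at time $1$ is $\Psi(a)$.
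\end{remark}

\section{Geometric applications}\label{sec:applications}

\subsection{Averaging over metric balls}
Let $B_p(r)$ be the open metric ball, with $B_p(\infty)=N$. In polar coordinates, the next estimate is the averaged volume comparison of \cite[Section 4.1]{Kwong}. It needs no curvature assumption.

\begin{proposition}\label{prop:balls}
For $0<r\le\infty$,
$$
\int_N|B_p(r)|\dvol(p)\le\int_{\{|w|<r\}}\Psi(K(w))^{n-1}\,dm(w).
$$
\end{proposition}

\begin{proof}
The set $X=\{w\in TN:|w|<r\}$ is invariant under $G_t$. Put $V=(\pi^2-K)_+$ and $V_w(t)=V(G_tw)$. By Lemmas~\ref{lem:riccati} and~\ref{lem:series}, $J(w)=f_w(1)^{n-1}\le P[V_w]^{n-1}$ for $0\ne w\in\Omega$. Hence
\begin{equation}\label{eq:chain}
\int_N|B_p(r)|\dvol(p)=\int_{\Omega\cap X}J\,dm\le\int_XP[V_w]^{n-1}\,dm(w)\le\int_X\Psi(K)^{n-1}\,dm.
\end{equation}
The equality is (a), and the last inequality follows from (b), Proposition~\ref{prop:average}, and \eqref{eq:constant}.
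\end{proof}

\subsection{The total volume}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
On $T_pN$ write $K(w)=\langle L_pw,w\rangle$, where $L_p=\Ric_p^\sharp/(n-1)$ is positive definite. The substitution $x=L_p^{1/2}w$ gives
$$
\int_{T_pN}\Psi(K(w))^{n-1}\,dw=(\det L_p)^{-\frac12}\int_{|x|<\pi}\left(\frac{\sin|x|}{|x|}\right)^{n-1}dx=(\det L_p)^{-\frac12}\,|\mathbb S^n|.
$$
So Proposition~\ref{prop:balls} with $r=\infty$ reads $|N|_g^2\le|\mathbb S^n|\int_N(\det L_p)^{-1/2}\dvol(p)$, which is \eqref{eq:det}.

Round spheres clearly give equality. Conversely, assume equality, so that all the integrals in \eqref{eq:chain} with $r=\infty$ are finite and equal. By Proposition~\ref{prop:average}, $V_w$ is constant for almost every $w$, and so for every $w$ by continuity. Thus $K(G_tw)=K(w)$ for $0\le t\le1$ whenever $K(w)<\pi^2$. The flow property extends this to all $t$, and rescaling $w$ extends it to all $w$.

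Now $P[V_w]=\Psi(K(w))$, so equality in the first inequality of \eqref{eq:chain} gives $J=\Psi(K)^{n-1}$ on $\Omega$, again by continuity. For small $w\ne0$ it follows that
$$
f_w(t)=t\,\Psi(t^2K(w))=s_{K(w)}(t),
$$
and equality holds in \eqref{eq:jacobi}. By Lemma~\ref{lem:riccati}, every plane containing a unit vector $v$ has sectional curvature $K(v)$. Any two unit vectors at a point lie in a common plane, so $K$ is constant on each unit tangent sphere. As $K$ is also constant along geodesics, $N$ has constant sectional curvature $a>0$. Equality in \eqref{eq:det} now says that $|N|_g=a^{-n/2}|\mathbb S^n|$. This is the volume of the universal cover of $N$, the round sphere of curvature $a$, so $N$ is that sphere.
\end{proof}

The remaining deductions are algebraic, and are the same as in \cite{Kwong}.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
The eigenvalues of $L_p$ are $1+a_1,\dots,1+a_n$ with $a_i\ge0$, so
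$$
\det L_p=\prod_{i=1}^n(1+a_i)\ge1+\sum_{i=1}^na_i=\frac{R_g(p)}{n-1}-(n-1).
$$
Thus \eqref{eq:det} implies \eqref{eq:scalar}. By Theorem~\ref{thm:det}, equality holds exactly when $N$ is a round sphere whose curvature $1+a\ge1$ satisfies $(1+a)^n=1+na$, that is, $a=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
Under \eqref{eq:hyp}, the integrand in \eqref{eq:scalar} is at most $(1+n\varepsilon)^{-1/2}$, which gives the bound. Equality forces equality in \eqref{eq:scalar}, so $N$ is the unit sphere. Then $R_g=n(n-1)$, and hence $\varepsilon=0$. The converse is immediate.
\end{proof}

\end{document}
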